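\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,geometry,hyperref}
\usetikzlibrary{decorations.markings}

\newtheorem*{thm0}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ring}{\mathcal{R}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}[1]{\left\langle #1\right\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\tikzset{e/.style={postaction={decorate},
  decoration={markings,mark=at position .6 with {\arrow{>}}}}}
\newcommand{\web}[1]{\vcenter{\hbox{%
  \tikz[scale=.55,font=\scriptsize,inner sep=2pt]{#1}}}}
\newcommand{\strand}[1]{\web{\draw[e] (0,-1.3)--node[right]{$#1$}(0,1.3);}}
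\newcommand{\legs}[4]{%
  \draw[e] (-1.6,-1.5) node[below]{$#1$}--(-1.6,-.6);
  \draw[e] (1.6,-1.5) node[below]{$#2$}--(1.6,-.6);
  \draw[e] (-1.6,.6)--(-1.6,1.5) node[above]{$#3$};
  \draw[e] (1.6,.6)--(1.6,1.5) node[above]{$#4$};}
\newcommand{\sides}[2]{%
  \draw[e] (-1.6,-.6)--node[left]{$#1$}(-1.6,.6);
  \draw[e] (1.6,-.6)--node[right]{$#2$}(1.6,.6);}
\newcommand{\rungsLR}[2]{%
  \draw[e] (1.6,-.6)--node[below]{$#1$}(-1.6,-.6);
  \draw[e] (-1.6,.6)--node[above]{$#2$}(1.6,.6);}
\newcommand{\rungsRL}[2]{%
  \draw[e] (-1.6,-.6)--node[below]{$#1$}(1.6,-.6);
  \draw[e] (1.6,.6)--node[above]{$#2$}(-1.6,.6);}

\title[Foam evaluation and the MOY calculus]{A short proof that foam evaluation
categorifies the MOY calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Robert and Wagner defined a state sum for closed $\sll_N$-foams and proved that it
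categorifies the MOY calculus. We give a short proof of their theorem, integrally and
equivariantly, for all $N$ and all labels. For a foam made of sheets over a disk, the
signs and denominators of the state sum combine into one product over pairs of sheets.
The square relation then follows from an interpolation argument and a count.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The calculus of Murakami, Ohtsuki and Yamada \cite{MOY} assigns a Laurent polynomial to
each planar web, and computes from these the $\sll_N$ invariants of links colored by
exterior powers. A categorification replaces the polynomials by graded modules and the
relations by direct sum decompositions. Khovanov \cite{Kh} gave one for $N=3$ using
foams, the singular surfaces that serve as cobordisms between webs. For general $N$,
Wu \cite{Wu} and Yonezawa \cite{Yon} used matrix factorizations, and Queffelec and Rose
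\cite{QR} used categorified quantum groups. Robert and Wagner \cite{RW} then found a
state sum for closed foams from which the universal construction of \cite{BHMV} recovers
the whole theory.

Their formula is short, but the proof that it works is long, mainly because of the
square relation. For each of two composite foams, they tabulate Euler characteristics
and numbers of circles over all pairs of types of pigments. This reduces the relation to
two identities on Schur polynomials, which they prove by an extended computation with
Littlewood--Richardson coefficients. In the quantum group approach the same relation
rests on the thick calculus of \cite{KLMS}. Recent papers such as \cite{GLW,KRW} still
take the result from \cite{RW}, and we know of no shorter proof in the literature.

\subsection{Summary of the results}

\subsubsection{Main result}
Let $\Ring$ be $\ZZ[X_1,\dots,X_N]$ or its subring of symmetric polynomials, with
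$\deg X_i=2$. We prove the main theorem of \cite{RW}, both as stated in its introduction
and in the form of its Theorem~3.30.

\begin{thm0}[Robert--Wagner]
Let $\ev{F}=\sum_c\ev{F,c}$ be the state sum of Definition~\ref{dfn:ev}.
\begin{enumerate}
\item For every closed decorated foam $F$, embedded or not, $\ev{F}$ is a symmetric
polynomial with integer coefficients, homogeneous of degree $\deg F$.
\item The evaluation satisfies local relations which lift each MOY relation to a direct
sum decomposition given by explicit foams.
\item The universal construction associates with each closed web $\Gamma$ a free graded
$\Ring$-module $\F(\Gamma)$, whose graded rank is the MOY evaluation $\ev{\Gamma}$.
\end{enumerate}
\end{thm0}

Three observations take the place of the tables and of the Littlewood--Richardson
computation.
\begin{itemize}
\item The foams in the square relation are unions of sheets lying over a disk. For such
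a foam, up to decorations and a factor coming from outside, the weight of a coloring is
\[
\prod_{(u,v)}(X_v-X_u)^{-\chi(D_{uv})},
\]
sign included. Here $D_{uv}$ is the part of the disk where the sheet $u$ lies to the left
of the sheet $v$. In our case it is a union of a few rectangles.
\item In the orthogonality relation, the sum to be computed does not depend on the
variables over which one sums. After specializing them, it becomes a Laplace expansion of
the Vandermonde determinant.
\item The decomposition of the identity needs no second computation. The foams act by
matrices indexed by colorings, and these matrices are square, so a left inverse is also a
right inverse.
\end{itemize}
Apart from textbook facts, we quote one result: the MOY relations determine the
polynomial $\ev{\Gamma}$ (Theorem~\ref{thm:MOY}). It does not involve foams, and
\cite{RW} uses it as the definition of $\ev{\Gamma}$.

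\subsubsection{Relation to earlier work}
The evaluation and the foams that realize the square, associativity and cycle moves are
those of \cite{RW}. Our proof of part~(1) is their argument by Kempe moves, condensed.
Cycle moves on webs appear in \cite{Wu2,Rob}. Our layered foams are braid-like foams as
in \cite{KRW}. Projecting them to the disk gives planar diagrams as in \cite{ESW}, and
treating them as matrices of rational functions parallels the localization of Soergel
bimodules \cite{EW}. The specialization argument is in the style of symmetric Lagrange
interpolation \cite{CL,KSV}, which Im and Khovanov \cite{IK} have related to foams. In
part~(3), the use of Theorem~\ref{thm:MOY} to identify a graded dimension follows
\cite{Wu}, and the proof of finite generation is close to one in \cite{KR}.

\subsection{Outline of the paper}
Section~\ref{sec:ev} recalls the evaluation, proves part~(1) and establishes the formula
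for sheets. Section~\ref{sec:cat} proves the square relation, deduces the other
relations, and concludes with part~(3). Appendix~\ref{sec:schur} contains the Laplace
expansion.

\section{The evaluation of foams}\label{sec:ev}

\subsection{Foams and their colorings}

Fix $N\geq1$. The elements of $\{1,\dots,N\}$ are called \emph{pigments}, and a set of
pigments also stands for the corresponding set of variables $X_i$. We write $AB$ for a
disjoint union, and
\[
\nabla(A,B)=\prod_{a\in A,\,b\in B}(X_a-X_b).
\]

\begin{dfn}
A \emph{closed foam} is a compact polyhedron made of oriented surfaces, the
\emph{facets}, labeled by positive integers. They are glued along oriented circles and
arcs, the \emph{bindings}, and the arcs end at \emph{singular points}. The local models
are as follows.
\begin{itemize}
\item A binding has a \emph{first}, a \emph{second} and a \emph{thick} facet, labeled
$a$, $b$ and $a+b$. It is oriented as the boundary of the first two, and opposite to the
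boundary of the third. This order is the cyclic ordering of \cite{RW}.
\item A singular point is the apex of a cone on the $1$-skeleton of a tetrahedron. The six
facets are labeled $a$, $b$, $c$, $a+b$, $b+c$, $a+b+c$. The first and second facets of
the four bindings are $(a,b)$, $(a+b,c)$, $(b,c)$ and $(a,b+c)$.
\end{itemize}
A \emph{decoration} puts on each facet $f$ of label $a$ a homogeneous symmetric polynomial
$P_f$ in $a$ variables with integer coefficients. A \emph{coloring} gives $f$ a set $c(f)$
of $a$ pigments, so that at each binding the color of the thick facet is the disjoint union
of the other two.
\end{dfn}

Facets and edges labeled $0$ may be drawn when convenient, and are understood to be erased.
Anything with a label greater than $N$ has no coloring and counts as zero.

Near a singular point, a coloring consists of three disjoint sets $A,B,C$ of sizes $a,b,c$.
One reads the following off the local models. The facets containing $i$ form a closed
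oriented surface $F_i(c)$, called \emph{monochrome}. Those containing exactly one of $i$ and
$j$ form a closed surface $F_{ij}(c)$, called \emph{bichrome}, which is oriented once the
facets containing $j$ are reversed. The bindings with $i$ in the first facet and $j$ in the
second form disjoint oriented circles, the \emph{$(i,j)$-circles}. For $i<j$ their number is
denoted by $\theta^+_{ij}(c)$.

\begin{dfn}[\cite{RW}]\label{dfn:ev}
The \emph{evaluation} of a closed decorated foam is $\ev{F}=\sum_c\ev{F,c}$, where
\[
\ev{F,c}=\frac{(-1)^{s(c)}\prod_fP_f(c(f))}{\prod_{i<j}(X_i-X_j)^{\chi(F_{ij}(c))/2}},
\qquad
s(c)=\sum_i\frac{i\,\chi(F_i(c))}{2}+\sum_{i<j}\theta^+_{ij}(c).
\]
\end{dfn}

A singular point lies on $ab+bc+ca+(a+b+c)(N-a-b-c)$ bichrome surfaces. The same count holds
on a binding with $c=0$, and on a facet with $b=c=0$. Let $\deg F$ be $\sum_f\deg P_f$ minus
the Euler characteristic of $F$ computed with these multiplicities. Then every $\ev{F,c}$ is
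homogeneous of degree $\deg F$.

\subsection{Symmetry and integrality}

Exchanging $i$ and $j$ on a union of components of $F_{ij}(c)$ gives another coloring. This
operation is a \emph{Kempe move}.

\begin{lem}\label{lem:kempe}
Let $j=i+1$, and let $c'$ come from $c$ by the Kempe move along $\Sigma\subset F_{ij}(c)$.
Then $s(c')\equiv s(c)+\chi(\Sigma)/2 \pmod 2$.
\end{lem}

\begin{proof}
Write $\Sigma=\Sigma_i\cup\Sigma_j$ according to the pigment carried in $c$. The two parts
meet along circles, so the first sum in $s$ changes by $(\chi(\Sigma_i)-\chi(\Sigma_j))/2$.
The $(i,j)$-circles and $(j,i)$-circles on $\Sigma$ are exchanged. Together they form
$\partial\Sigma_j$, so $\theta^+_{ij}$ changes by $\chi(\Sigma_j)$ modulo $2$. These two
changes add up to $\chi(\Sigma)/2$.

It remains to see that $\theta^+_{ik}+\theta^+_{jk}$ keeps its parity for $k>j$. The case
$k<i$ is the same with first and second facets exchanged. Cut the $(i,k)$- and
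$(j,k)$-circles into oriented segments at the singular points. A binding whose second facet
contains $k$ carries one segment for each of $i,j$ in its first facet. The move preserves
this number, so we identify the segments for $c$ and $c'$, matching them by pigment when
there are two.

Consider a singular point with colors $A,B,C$. The segments are joined there in the same way
for $c$ and $c'$, with one exception: the point is on $\Sigma$, $k\in C$, and $A$ and $B$ each
contain one of $i,j$. In that case the two segments on the binding $(AB,C)$ exchange their
continuations, which changes the number of circles by one. As one travels along the
$(i,k)$-circles of $c$, the exceptional points are exactly those where the first facet enters
or leaves $\Sigma$. Their number is therefore even.
\end{proof}

\begin{prop}\label{prop:pol}
For every closed decorated foam, $\ev{F}\in\ZZ[X_1,\dots,X_N]^{\mathfrak S_N}$.
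\end{prop}

\begin{proof}
Let $\tau$ exchange $i$ and $i+1$. Lemma~\ref{lem:kempe} with $\Sigma=F_{i,i+1}(c)$ gives
$\ev{F,\tau c}=\tau\ev{F,c}$, so $\ev{F}$ is symmetric. Its denominator is a product of
factors $X_i-X_j$, so it suffices to exclude a pole along $X_1=X_2$.

Take $i=1$, and let $\Sigma_1,\dots,\Sigma_r$ be the components of $F_{12}(c)$. The move
along $\Sigma_t$ exchanges the cells of $\Sigma_t$ lying in $F_{1k}$ with those lying in
$F_{2k}$. It thus adds an integer $n_{tk}$ to $\chi(F_{1k})/2$ and subtracts it from
$\chi(F_{2k})/2$, whatever was done on the other components. Let $P_t$ be the product of the
$P_f(c(f))$ over the facets of $\Sigma_t$. By Lemma~\ref{lem:kempe}, the $2^r$ colorings
obtained from $c$ by these moves contribute
\[
\prod_{t=1}^r(X_1-X_2)^{-\chi(\Sigma_t)/2}
\left(P_t+(-1)^{\chi(\Sigma_t)/2}\,\tau(P_t)
\prod_{k>2}\Bigl(\frac{X_2-X_k}{X_1-X_k}\Bigr)^{n_{tk}}\right)
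\]
times a factor with no pole along $X_1=X_2$. The exponent $-\chi(\Sigma_t)/2$ is negative
only for a sphere. It is then $-1$, and the parenthesis vanishes at $X_1=X_2$.
\end{proof}

\subsection{Locality and sheets}

Cutting a closed foam along a graph in general position gives \emph{foams with boundary}. In
this subsection all foams are colored and undecorated, and $\ev{F}$ stands for $\ev{F,c}$.

\begin{lem}\label{lem:local}
Let $F$ and $F'$ have the same colored boundary. The ratio
$[F:F']=\ev{F\cup G}/\ev{F'\cup G}$ is the same for all colored foams $G$ that close them up.
\end{lem}

\begin{proof}
For the Euler characteristics this is additivity. The $(i,j)$-arcs of $F$ and $F'$ define
bijections $\sigma$ and $\sigma'$ from the set of their initial points to the set of their
final points. Those of $G$ define a bijection $\pi$ in the other direction. The circles
crossing the boundary are the cycles of $\pi\sigma$ and of $\pi\sigma'$. Their numbers have
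the same parity exactly when $\sigma^{-1}\sigma'$ is even.
\end{proof}

The proof shows that the sign may be computed with any bijection $\pi$.

We use coordinates $(x,y,z)$ on $\RR^3$. Webs are drawn in planes of constant $z$, with $x$
pointing right and $y$ pointing up. For an embedded foam, the order of the facets at a binding
is fixed by the orientations, through the left-hand rule of \cite{RW}: over a vertex whose
edges point up, the first facet is the left one.

\begin{dfn}
Let $D$ be a rectangle in the $(y,z)$-plane. A foam in $\RR\times D$ is \emph{layered} if it
is the union of the graphs $x=f_h(y,z)$ of piecewise linear functions $f_1\leq\dots\leq f_d$ on
$D$. Each facet is labeled by the number of graphs containing it, and oriented so that its
slices point up.
\end{dfn}

Near each of its points, a monochrome surface of a layered foam is one of these graphs. It
therefore covers $D$, and its components are graphs over $D$. We call them \emph{sheets}. They
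are indexed by their boundary circles, so their set depends only on the colored boundary. Let
$X_u$ be the variable of the pigment of a sheet $u$. For sheets $u,v$ of different pigments,
let $D_{uv}\subset D$ be the closure of the set where $u$ is strictly to the left of $v$. Put
\[
w(F)=\prod_{(u,v)}(X_v-X_u)^{-\chi(D_{uv})},
\]
where the product runs over all such ordered pairs.

\begin{prop}\label{prop:sheets}
If $F$ and $F'$ are layered and have the same colored boundary, then $[F:F']=w(F)/w(F')$.
\end{prop}

\begin{proof}
Write $\doteq$ for equality up to terms that depend only on the colored boundary. Sheets are
disks, so $\chi(F_i)\doteq0$. Fix $i<j$, and let $u$ and $v$ run over the sheets of pigments
$i$ and $j$. The set $u\cap v$ projects homeomorphically onto the closure of
$D\setminus(D_{uv}\sqcup D_{vu})$. Hence
\[
\tfrac12\chi(F_{ij})\doteq-\chi(F_i\cap F_j)
\doteq\sum_{u,v}\bigl(\chi(D_{uv})+\chi(D_{vu})\bigr).
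\]
The $(i,j)$-arcs and circles project onto the frontiers in $D$ of the surfaces $D_{uv}$,
oriented as boundaries. Close the arcs up along $D_{uv}\cap\partial D$, which is the same for
$F$ and $F'$. The resulting circles are the boundary components of the $D_{uv}$, so
$\theta^+_{ij}\doteq\sum_{u,v}\chi(D_{uv})$ modulo $2$. The pair $u,v$ thus contributes
\[
(-1)^{\chi(D_{uv})}(X_i-X_j)^{-\chi(D_{uv})-\chi(D_{vu})}
=(X_v-X_u)^{-\chi(D_{uv})}(X_u-X_v)^{-\chi(D_{vu})}.\qedhere
\]
\end{proof}

We describe layered foams by their \emph{pockets}. Start with $f_1=\dots=f_d$. To open a pocket
of \emph{level} $h$ over a connected open subset of $D$, its \emph{shadow}, push
$f_{h+1},\dots,f_d$ to the right over that subset. Then $D_{uv}$ is the union of the closed
shadows of the pockets that have $u$ on their left and $v$ on their right.

\begin{rmk}\label{rmk:reflect}
Reflect a layered foam, and orient it again so that its slices point up. The reflection
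$y\mapsto-y$ preserves $w$. The reflection $x\mapsto-x$ exchanges $D_{uv}$ and $D_{vu}$, so it
replaces each $X_i$ by $-X_i$ in $w$. A relation deduced from Proposition~\ref{prop:sheets}
therefore survives both reflections, provided that in the second case the same substitution is
made in the decorations.
\end{rmk}

\section{Categorifying the MOY calculus}\label{sec:cat}

\subsection{Webs and their relations}

A \emph{web}, or MOY graph, is a plane oriented trivalent graph, possibly with circles, whose
edges carry positive integers conserved at each vertex. Put $[k]=(q^k-q^{-k})/(q-q^{-1})$, and
let $\qb{l}{k}$ be the corresponding binomial coefficient. The \emph{MOY relations} are the
following, together with their mirror images and orientation reversals.
\begingroup\allowdisplaybreaks
\begin{align}
\web{\draw[e] (.8,0) arc (360:0:.8) node[right]{$k$};}
&=\qb{N}{k}\,\emptyset \label{eq:circle}\\
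\web{\draw[e] (0,-1.3) node[below]{$i+j+k$}--(0,-.5);
 \draw[e] (0,-.5)--(-1.4,.9) node[above]{$i$};
 \draw[e] (0,-.5)--(.7,.2);
 \draw[e] (.7,.2)--(0,.9) node[above]{$j$};
 \draw[e] (.7,.2)--(1.4,.9) node[above]{$k$};}
&=\web{\draw[e] (0,-1.3) node[below]{$i+j+k$}--(0,-.5);
 \draw[e] (0,-.5)--(1.4,.9) node[above]{$k$};
 \draw[e] (0,-.5)--(-.7,.2);
 \draw[e] (-.7,.2)--(0,.9) node[above]{$j$};
 \draw[e] (-.7,.2)--(-1.4,.9) node[above]{$i$};} \label{eq:assoc}\\
\web{\draw[e] (0,-1.4)--node[right]{$m+n$}(0,-.6);
 \draw[e] (0,-.6) to[bend left=70] node[left]{$m$} (0,.6);
 \draw[e] (0,-.6) to[bend right=70] node[right]{$n$} (0,.6);
 \draw[e] (0,.6)--node[right]{$m+n$}(0,1.4);}
&=\qb{m+n}{m}\ \strand{m+n} \label{eq:digon}\\
\web{\draw[e] (0,-1.4)--node[right]{$m$}(0,-.6);
 \draw[e] (0,-.6) to[bend left=70] node[left]{$m+n$} (0,.6);
 \draw[e] (0,.6) to[bend left=70] node[right]{$n$} (0,-.6);
 \draw[e] (0,.6)--node[right]{$m$}(0,1.4);}
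&=\qb{N-m}{n}\ \strand{m} \label{eq:digon2}\\
\web{\draw[e] (-1,-1.5) node[below]{$1$}--(-1,-.6);
 \draw[e] (-1,.6)--(-1,1.5) node[above]{$1$};
 \draw[e] (1,1.5) node[above]{$m$}--(1,.6);
 \draw[e] (1,-.6)--(1,-1.5) node[below]{$m$};
 \draw[e] (-1,.6)--node[left]{$m$}(-1,-.6);
 \draw[e] (1,-.6)--node[right]{$1$}(1,.6);
 \draw[e] (-1,-.6)--node[below]{$m+1$}(1,-.6);
 \draw[e] (1,.6)--node[above]{$m+1$}(-1,.6);}
&=\web{\draw[e] (-.6,-1.5)--node[left]{$1$}(-.6,1.5);
 \draw[e] (.6,1.5)--node[right]{$m$}(.6,-1.5);}
+[N-m-1]\,
\web{\draw[e] (-1,-1.5) node[below]{$1$}--(0,-.6);
 \draw[e] (0,-.6)--(1,-1.5) node[below]{$m$};
 \draw[e] (0,.6)--node[right]{$m-1$}(0,-.6);
 \draw[e] (1,1.5) node[above]{$m$}--(0,.6);
 \draw[e] (0,.6)--(-1,1.5) node[above]{$1$};} \label{eq:cyclic}\\
\web{\legs{n}{m+l}{m}{n+l}\sides{n+k}{m+l-k}\rungsLR{k}{n+k-m}}
&=\sum_{j=\max(0,m-n)}^{m}\qb{l}{k-j}
\web{\legs{n}{m+l}{m}{n+l}\sides{m-j}{n+l+j}\rungsRL{n+j-m}{j}}
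\label{eq:square}
\end{align}
\endgroup
In \eqref{eq:square} we have $l\geq0$. The lists in \cite{Wu,RW} have one more square relation,
which is the case $n=1$ of \eqref{eq:square}.

\begin{thm}[\cite{MOY}, {\cite[Theorems 2.3 and 2.4]{Wu}}]\label{thm:MOY}
There is exactly one function $\Gamma\mapsto\ev{\Gamma}\in\ZZ[q^{\pm1}]$ on isotopy classes of
closed webs which satisfies the MOY relations and $\ev{\emptyset}=1$.
\end{thm}

Wu assumes $N\geq2$. For $N=1$ all webs are unions of circles and the statement is clear.

Now consider webs in a disk with fixed end points. A foam between two of them lies in the
cylinder over the disk and is a product over the end points. We normalize its degree so that
identity foams have degree $0$. A \emph{local relation} is a linear identity between such foams
which holds for the evaluations whenever all its terms are closed up by the same foam. We write
$\Gamma\simeq\bigoplus_rq^{d_r}\Gamma_r$ if there are $\ZZ$-linear combinations of foams
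$U_r\colon\Gamma_r\to\Gamma$ and $V_r\colon\Gamma\to\Gamma_r$, of degrees $d_r$ and $-d_r$, that
satisfy the local relations
\[
V_{r'}U_r=\delta_{rr'}\,\id,\qquad \sum_rU_rV_r=\id .
\]
Such decompositions can be composed, and extended by the identity to larger webs.

\subsection{The square}

Let $\Gamma$ be the web on the left of \eqref{eq:square}, and $\Gamma_j$ the webs on the right
with $0\leq k-j\leq l$. Take $D=[0,5]\times[0,1]$ and $d=n+m+l$. Open two \emph{outer} pockets,
of level $n$ over $\{y<2\}$ and of level $m$ over $\{y>3\}$. A further \emph{inner} pocket over
$\{1<y<4\}$ gives the identity of $\Gamma$ if its level is $n+k$, and the identity of $\Gamma_j$
if its level is $m-j$.

Define $U^j\colon\Gamma_j\to\Gamma$ by opening two inner pockets instead, of level $m-j$ over
$\{1<y<4,\ z<\frac23\}$ and of level $n+k$ over $\{1<y<4,\ z>\frac13\}$:
\[
\begin{tikzpicture}[xscale=1.2,yscale=.75,font=\scriptsize]
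\fill[black!10] (0,0) rectangle (2,3) (3,0) rectangle (5,3);
\draw (0,0) rectangle (5,3) (2,0)--(2,3) (3,0)--(3,3);
\draw[thick,blue] (1,0)--(1,2)--(4,2)--(4,0);
\draw[thick,red] (.95,3)--(.95,1)--(4.05,1)--(4.05,3);
\node at (.5,1.5) {$n$}; \node at (4.5,1.5) {$m$};
\node[blue] at (2.5,.5) {$m-j$}; \node[red] at (2.5,2.5) {$n+k$};
\node[below] at (2.5,0) {$y$}; \node[left] at (0,1.5) {$z$};
\end{tikzpicture}
\]
Over the middle rectangle the inner pockets are separated by a \emph{central facet} of label
$n+k-m+j$. Up to isotopy, $U^j$ consists of the cylinders on $\Gamma_j$ and on $\Gamma$, with
this facet filling the square where they meet. Let $V^j\colon\Gamma\to\Gamma_j$ be the layered
foam obtained from $U^j$ by $z\mapsto1-z$.

Fix the colors of the four legs. The pigments that occur fall into five sets. Those of $A$ occur
in the two right legs only, those of $B$ in the two left legs only, and those of $C$ in all four.
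Those of $L$ go from bottom right to top left, and those of $R$ from bottom left to top right.
The labels give
\[
|A|=|B|+l,\qquad m=|BCL|,\qquad n=|BCR|.
\]
In $\Gamma$ only the pigments of $A$ have a choice of route, and in $\Gamma_j$ only those of $B$.
So the colorings are
\[
\web{\legs{BCR}{ACL}{BCL}{ACR}\sides{A_2BCLR}{A_1C}\rungsLR{A_2L}{A_2R}}
\qquad\text{and}\qquad
\web{\legs{BCR}{ACL}{BCL}{ACR}\sides{B_1C}{AB_2CLR}\rungsRL{B_2R}{B_2L}}
\]
for all splittings $A=A_1A_2$ with $|A_2|=k-|L|$ and $B=B_1B_2$ with $|B_2|=j-|L|$. In particular
\begin{equation}\label{eq:sizes}
|A_2|=|B_2|+k-j,\qquad |A_1|=|B_1|+l-k+j,\qquad |B_1C|=m-j.
\end{equation}
Each pair of splittings extends to exactly one coloring of $U^j$, and of $V^j$. The central facet
has color $A_2B_2LR$.

\begin{lem}\label{lem:factors}
Let $F$ be a colored composite of foams $U^j$ and $V^j$. Then $w(F)$ is the value of $w$ on the
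identity of its colored source, multiplied by
\[
\frac{\nabla(A_1C,B_2)}{\nabla(A_1C,A_2)}\ \text{ for each }U^j
\qquad\text{and by}\qquad
\frac{\nabla(A_2,B_1C)}{\nabla(B_2,B_1C)}\ \text{ for each }V^j.
\]
\end{lem}

\begin{proof}
Consider the pockets with $u$ on their left and $v$ on their right. Let $\kappa\in\{0,1,2\}$ be
the number of outer ones, and let the inner ones form $\rho$ maximal runs of consecutive pockets.
Then $D_{uv}$ consists of $\kappa$ disjoint strips and $\rho$ disjoint rectangles, and each
rectangle meets each strip in a rectangle. Thus $\chi(D_{uv})=\kappa+\rho-\kappa\rho$, and every
new run multiplies $w$ by $(X_v-X_u)^{\kappa-1}$.

At a step $U^j$, the sheets through the central facet pass from the right of the inner pocket to
its left. A run begins exactly when $u$ is one of them and $v$ passes through the right side
$A_1C$ of $\Gamma$. Then $v$ is in both right legs, so $\kappa$ is $0$, $1$ or $2$ according as
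the pigment of $u$ is in $A_2$, $LR$ or $B_2$. This gives the first factor.

At a step $V^j$, a run begins exactly when $v$ passes through the central facet and $u$ through
the left side $B_1C$ of $\Gamma_j$. Then $u$ is in both left legs, so $\kappa$ is $0$, $1$ or $2$
according as the pigment of $v$ is in $B_2$, $LR$ or $A_2$.
\end{proof}

Let $\alpha$ be a partition with at most $l-k+j$ rows and $k-j$ columns, and let $\widehat\alpha$
be the transpose of its complement in this rectangle. Define $U^j_\alpha$ by decorating $U^j$ with
the Schur polynomial $s_\alpha$ in the joint variables of two facets, the right side of $\Gamma$
and the bottom rung of $\Gamma_j$. This is a $\ZZ$-linear combination of decorated foams. Define
$V^j_\alpha$ by decorating $(-1)^{|\widehat\alpha|+(m-j)(k-j)}V^j$ with $s_{\widehat\alpha}$ in
the joint variables of the top rung of $\Gamma$ and the left side of $\Gamma_j$.

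\begin{prop}\label{prop:square}
The local relations
\[
V^{j'}_\beta U^j_\alpha=\delta_{jj'}\delta_{\alpha\beta}\,\id
\qquad\text{and}\qquad
\sum_{j,\alpha}U^j_\alpha V^j_\alpha=\id
\]
hold, and they give $\Gamma\simeq\bigoplus_j\qb{l}{k-j}\Gamma_j$.
\end{prop}

\begin{proof}
With the colors of the legs fixed, attach to $U^j_\alpha$ and $V^j_\alpha$ the matrices, indexed
by colorings of the target and the source, with entries
\[
\frac{\nabla(A_1C,B_2)}{\nabla(A_1C,A_2)}\,s_\alpha(A_1B_2CR)
\quad\text{and}\quad
(-1)^{|\widehat\alpha|+(m-j)(k-j)}
\frac{\nabla(A_2,B_1C)}{\nabla(B_2,B_1C)}\,s_{\widehat\alpha}(A_2B_1CR).
\]
Let $F$ be a composite of these foams or an identity, closed up by a foam $G$. A coloring of $G$
fixes the colors of the legs, the source and the target of $F$. By Proposition~\ref{prop:sheets}
and Lemma~\ref{lem:factors}, its extensions contribute to $\ev{F\cup G}$ the corresponding entry of
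the matrix product, times a factor independent of $F$. It is therefore enough to prove the two
identities for the matrices.

\emph{The first identity.} For colorings $B=B_1B_2$ of $\Gamma_j$ and $B=B_1'B_2'$ of
$\Gamma_{j'}$, the entry of $V^{j'}_\beta U^j_\alpha$ is
\begin{equation}\label{eq:entry}
(-1)^{|\widehat\beta|+(m-j')(k-j')+|C||A_2|}\,
\frac{\nabla(C,B_2)}{\nabla(B_2',B_1'C)}\;S,
\end{equation}
where $|A_2|=k-|L|$ and
\[
S=\sum_{A=A_1A_2}
\frac{\nabla(A_1,B_2)\,s_\alpha(A_1B_2CR)\;\nabla(A_2,B_1')\,s_{\widehat\beta}(A_2B_1'CR)}
{\nabla(A_1,A_2)}.
\]
The product of $S$ with the Vandermonde determinant of $A$ is a polynomial antisymmetric in $A$,
so $S$ is a polynomial. By \eqref{eq:sizes}, each numerator has degree at most $|A_2|$ in each
variable of $A_1$, and at most $|A_1|$ in each variable of $A_2$. These are the degrees of the
denominator. Hence $S$ does not depend on the variables of $A$, and we may give them any distinct
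values.

If $B_1'$ and $B_2$ share a variable, set one variable of $A$ equal to it. Every term vanishes, so
$S=0$. Otherwise $B_2\subset B_2'$, so $j\leq j'$. Since $|A|\geq|B|$, we may specialize $A$ to
$B_1'B_2Y$, with $Y$ a set of new variables. The surviving terms have $A_1=B_1'Y_1$ and
$A_2=B_2Y_2$, where $|Y_1|=l-k+j'$ and $|Y_2|=k-j$. Cancelling common factors gives
\[
S=(-1)^{|B_1'|(k-j)}\,\nabla(B_2,B_1')
\sum_{Y=Y_1Y_2}\frac{s_\alpha(Y_1W)\,s_{\widehat\beta}(Y_2W)}{\nabla(Y_1,Y_2)},
\qquad W=B_1'B_2CR.
\]
Lemma~\ref{lem:laplace} computes this sum. If $j<j'$, then $\alpha$ has fewer than $|Y_1|$ rows
and $\widehat\beta$ has fewer than $|Y_2|$ rows, so the sum is zero. If $j=j'$, the two colorings
agree and the sum is $(-1)^{|\widehat\beta|}\delta_{\alpha\beta}$. Then \eqref{eq:entry} equals
\[
(-1)^{(m-j)(k-j)+|C|(|A_2|-|B_2|)+|B_1|(k-j)}\,\delta_{\alpha\beta},
\]
which is $\delta_{\alpha\beta}$ by \eqref{eq:sizes}.

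\emph{The second identity.} Assemble the matrices $U^j_\alpha$ into a block row $U$, and the
$V^j_\alpha$ into a block column $V$. We have shown that $VU=1$. The number of columns of $U$ is
\[
\sum_j\binom{l}{k-j}\binom{|B|}{j-|L|}=\binom{|A|}{k-|L|}
\]
by the Chu--Vandermonde identity. The range of $j$ omits no term, because $\max(0,m-n)\leq|L|$ and
$|B|+|L|\leq m$. The right-hand side is the number of rows. So $U$ is square and $UV=1$.

\emph{Degrees.} The foams $U^j$ and $V^j$ have the same degree. By Lemma~\ref{lem:factors} and
\eqref{eq:sizes}, their composite has degree $-2(k-j)(l-k+j)$, unless they have no coloring and are
zero. Hence $\deg U^j_\alpha=-\deg V^j_\alpha=2|\alpha|-(k-j)(l-k+j)$, and
$\sum_\alpha q^{\deg U^j_\alpha}=\qb{l}{k-j}$.
\end{proof}

\begin{rmk}
Up to sign, the $U^j_\alpha V^j_\alpha$ are the idempotents of \cite[Proposition~3.13]{RW}. The
preprint version has the exponent $|\alpha|+(m-j)(l-k+j)$. Exchanging $|\alpha|$ and
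$|\widehat\alpha|$ amounts to a reflection (Remark~\ref{rmk:reflect}). The factor $l-k+j$ should
read $k-j$: for $j=k=0$ and $m=n$, the only term is the identity foam.
\end{rmk}

\subsection{The other relations}

Give the faces of a web integer \emph{levels}, so that crossing an edge from its left to its right
adds its label. Conversely, the levels determine the labels and orientations.

\begin{lem}[Cycle move]\label{lem:cycle}
Let $\Phi$ be a face of level $h$ bounded by a simple cycle, and suppose that its neighbors have
levels in $[h,h+N]$. Raising $\Phi$ to level $h+N$ gives an isomorphic web.
\end{lem}

\begin{proof}
Let $U$ consist of the cylinders on the two webs, with a facet of label $N$ filling $\Phi$ where
they meet. Let $V$ be the same foam read backwards. Across this facet the color of each side of
$\Phi$ is replaced by its complement, so the colorings of $U$ and of the two webs correspond
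bijectively. All bichrome surfaces of $U$ are cylinders. Hence $U$ has degree $0$, and
$[VU:\id]=\pm1$ for every coloring. Applying Lemma~\ref{lem:local} twice gives $(VU)^2=\id$.
Likewise $(UV)^2=\id$, so $U$ has inverse $VUV$.
\end{proof}

\begin{prop}\label{prop:all}
Every MOY relation lifts to a direct sum decomposition.
\end{prop}

\begin{proof}
Proposition~\ref{prop:square} gives \eqref{eq:square}, and its case $m=n=0$ is \eqref{eq:digon}.

For \eqref{eq:assoc}, open pockets of levels $i$ and $i+j$ over $\{y>g_1(z)\}$ and $\{y>g_2(z)\}$,
where the graphs of $g_1$ and $g_2$ cross once. Compose this foam with its reflection in $z$, in
either order. As for the identity, a coloring is the same as a coloring of the legs, and $D_{uv}$
is a disk if $u$ ends to the left of $v$ and is empty otherwise. By Proposition~\ref{prop:sheets}
both composites are identities. The two foams have equal degrees, which are therefore $0$.

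In \eqref{eq:digon2} we may assume $m+n\leq N$, since otherwise both sides vanish. The left, inner
and right faces have levels $0$, $m+n$ and $m$. Join the two legs on the left by an edge labeled
$0$. This cuts off a face $\Psi$ of level $0$, which we raise to level $N$. The inner face becomes
a digon of type \eqref{eq:digon}, with labels $n$ and $N-m-n$. Remove it and lower $\Psi$ again.
This gives \eqref{eq:digon2}, and the case $m=0$ is \eqref{eq:circle}.

In \eqref{eq:cyclic} the levels are $0$ on the left, $1$ at the top and bottom, $1-m$ on the right
and $-m$ inside. Join the two right legs by an edge labeled $0$, cutting off a face $\Psi$ of level
$1-m$. If $m<N$, raise the inner face and then $\Psi$ by $N$. This produces the square
\eqref{eq:square} with left legs labeled $1$ and $k=l=N-m-1$. It decomposes into one web with inner
level $1$ and $[N-m-1]$ copies of the web with inner level $0$. Lowering $\Psi$ turns these into
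the two webs on the right of \eqref{eq:cyclic}. If $m=N$, the left side vanishes and the
coefficient is $-1$, so the relation equates these two webs. Raising $\Psi$ in the second gives the
first.

Remark~\ref{rmk:reflect} provides the mirror images and orientation reversals of \eqref{eq:assoc}
and \eqref{eq:square}. Those of the other relations follow as above.
\end{proof}

\subsection{The universal construction and the end of the proof}

For a closed web $\Gamma$, take the free graded $\Ring$-module on the decorated foams
$F\colon\emptyset\to\Gamma$ in $\RR^2\times[0,1]$. Let $\F(\Gamma)$ be its quotient by the common
kernel of the maps $F\mapsto\ev{G\circ F}$, for all $G\colon\Gamma\to\emptyset$. These maps are
homogeneous and take values in $\Ring$ by Proposition~\ref{prop:pol}. Composition makes $\F$ a
functor, and it respects local relations. Since the evaluation is multiplicative under disjoint
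union, $\F(\emptyset)=\Ring$.

\begin{thm}\label{thm:free}
The graded $\Ring$-module $\F(\Gamma)$ is free of graded rank $\ev{\Gamma}$.
\end{thm}

\begin{proof}
Split the matrix $(\ev{G\circ F})_{G,F}$ as a sum according to the coloring induced on $\Gamma$. By
Lemma~\ref{lem:local}, each of the finitely many summands has rank at most one over
$\QQ(X_1,\dots,X_N)$. Hence finitely many rows $G_1,\dots,G_r$ span all the others, and they embed
$\F(\Gamma)$ in $\Ring^r$. As $\Ring$ is Noetherian, $\F(\Gamma)$ is finitely generated.

Let $M=\F(\Gamma)/\Ring_{>0}\F(\Gamma)$. Consider the graded dimension of $M\otimes\Bbbk$ for any
field $\Bbbk$, and also the Hilbert series of $\F(\Gamma)\otimes\QQ$ divided by that of the
polynomial ring $\Ring\otimes\QQ$. By finite generation these are Laurent polynomials. As functions
of $\Gamma$ they satisfy the MOY relations by Proposition~\ref{prop:all}, and they equal $1$ on the
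empty web. By Theorem~\ref{thm:MOY} they all equal $\ev{\Gamma}$.

The finitely generated abelian group $M$ thus has the same dimension over every field, so it is
free, of graded rank $\ev{\Gamma}$. Homogeneous lifts of a basis generate $\F(\Gamma)$, by
induction on the degree. They define a surjection onto $\F(\Gamma)$ from a free $\Ring$-module with
the same Hilbert series. In each degree the kernel is a subgroup of rank zero in a free abelian
group, so it vanishes.
\end{proof}

Propositions~\ref{prop:pol} and~\ref{prop:all} and Theorem~\ref{thm:free} are the three parts of
the theorem in the introduction.

\appendix
\section{An identity on Schur polynomials}\label{sec:schur}

For $W=\emptyset$, the following is the classical duality of Schubert classes on a Grassmannian.

\begin{lem}\label{lem:laplace}
Let $\alpha$ have at most $p$ rows and $r$ columns, and let $\gamma$ have at most $r$ rows and $p$
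columns. For disjoint sets of variables $Y$ and $W$ with $|Y|=p+r$,
\[
\sum_{Y=Y_1Y_2,\ |Y_1|=p}\frac{s_\alpha(Y_1W)\,s_\gamma(Y_2W)}{\nabla(Y_1,Y_2)}
=(-1)^{|\gamma|}\,\delta_{\gamma\widehat\alpha}.
\]
In particular the sum vanishes if $\alpha$ has fewer than $p$ rows and $\gamma$ fewer than $r$.
\end{lem}

\begin{proof}
Let $h_e$ be the complete symmetric polynomial of degree $e$. For $Z=(z_1,\dots,z_p)$ and
$\mathbf e=(e_1,\dots,e_p)$, put $a_{\mathbf e}(Z)=\det\bigl(h_{e_i}(z_j,W)\bigr)$. Since $h_e(z,W)$
is monic of degree $e$ in $z$, the sequence $(p-1,\dots,0)$ gives
$\Delta(Z)=\prod_{i<j}(z_i-z_j)$. The identity
\[
\sum_eh_e(z_j,W)\,t^e=\Bigl(\sum_eh_e(ZW)\,t^e\Bigr)\prod_{k\neq j}(1-z_kt)
\]
factors our matrix as $\bigl(h_{e_i-p+k}(ZW)\bigr)_{i,k}$ times a matrix independent of
$\mathbf e$. For $e_i=\alpha_i+p-i$, the Jacobi--Trudi formula $s_\alpha=\det(h_{\alpha_i-i+k})$
\cite[I.(3.4)]{Mac} therefore gives $a_{\mathbf e}(Z)=s_\alpha(ZW)\Delta(Z)$.

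Put also $f_i=\gamma_i+r-i$, and expand $a_{(\mathbf e,\mathbf f)}(Y)$ along its first $p$ rows.
The sign attached to $Y_1Y_2$ is the one in $\Delta(Y)=\pm\Delta(Y_1)\Delta(Y_2)\nabla(Y_1,Y_2)$.
So the sum in the statement is $a_{(\mathbf e,\mathbf f)}(Y)/\Delta(Y)$.

All $e_i$ and $f_i$ lie in $\{0,\dots,p+r-1\}$. The determinant vanishes if two of them coincide,
as $e_p=f_r=0$ do in the last case of the statement. They are distinct exactly when
$\gamma=\widehat\alpha$ \cite[I.(1.7)]{Mac}, and the quotient is then the sign of the permutation
that sorts them decreasingly. Each $f_i$ exceeds exactly $\gamma_i$ entries of $\mathbf e$, so this
sign is $(-1)^{|\gamma|}$.
\end{proof}

\end{document}
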